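# Instant-Runoff Voting with Arbitrarily Many Candidates: Sharp Thresholds and Near-Optimal Resistance to Coalitional Manipulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand proved that, for a fixed number $m$ of candidates, the rate of coalitional manipulability (CM) of Plurality, the Two-Round System and Instant-Runoff Voting (IRV) has a phase transition in the Perturbed Culture, with critical concentration $0$ for IRV. We let $m$ depend arbitrarily on the number $n$ of voters and locate all three transitions to within $O(n^{-1/2})$. The threshold of IRV is asymptotic to $\sqrt{4\log m/(3n)}$ when $\log m=o(n)$, and equals $1/2$ when $m\ge e^{n/2}$. Its transition curve becomes Gaussian as $m$ grows. We also show that, for all large $m$, all odd $n$ and all concentrations, the CM rate of IRV is at most $1+m^{-\kappa}$ times that of any rule that a majority can control, where $\kappa>0$ is an absolute constant.

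## 1 Introduction

### 1.1 Motivation

In the Perturbed Culture [11], each voter adopts a reference ranking with probability $\theta$ and otherwise ranks the candidates at random. Durand [2] showed that, for fixed $m$ and $\theta$, the CM rate tends to $1$ below a critical value of $\theta$ and to $0$ above it. The critical values are $\frac{m-2}{3m-2}$ for Plurality, $\frac{m-3}{5m-3}$ for the Two-Round System (TR), and $0$ for IRV.

The last value does not say how much agreement IRV needs in an election of a given size. IRV is protected by a *Super Condorcet Winner*, who must satisfy $2^{m-1}-1$ inequalities, and the proof in [2] controls the frequencies of all $m!$ rankings. One might therefore expect the protection to disappear quickly as candidates are added. We show that it survives any subexponential number of candidates.

### 1.2 Contributions

Put $\alpha=(\log m)/n$, $\varphi(s)=s\coth s-1$, and
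$$\vartheta_{a,b}=\inf_{s>0}\frac{\alpha+\varphi(s)+bs}{\varphi(s)+as}.$$
Say that a rule has a *sharp transition at* $\theta_c=\theta_c(m,n)$ if, for all sequences $m=m(n)\ge3$ and $\theta=\theta(n)$, its CM rate tends to $1$ when $\sqrt n(\theta-\theta_c)\to-\infty$ and to $0$ when $\sqrt n(\theta-\theta_c)\to+\infty$. Theorems 1–3 establish sharp transitions at
$$\theta_c(\mathrm{Plu})=\vartheta_{3-\frac2m,\,1-\frac2m},\qquad \theta_c(\mathrm{TR})=\max\big(\vartheta_{5-\frac3m,\,1-\frac3m},\ \vartheta_{1,0}\big),\qquad \theta_c(\mathrm{IRV})=\vartheta_{1,0}.$$
Since $\vartheta_{a,b}\to b/a$ as $\alpha\to0$, these results contain the three theorems of [2].

For Plurality and IRV, we also find the shape of the transition when $m\to\infty$. For example, if moreover $\log m=o(\sqrt n)$, then uniformly in $\theta$ the CM rate of IRV is
$$\Phi\big(2\sqrt{\log m}-\theta\sqrt{3n}\big)+o(1),$$
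where $\Phi$ is the standard normal distribution function.

Theorem 4 shows that IRV minimizes the CM rate among majoritarian rules up to a factor $1+m^{-\kappa}$, for every odd $n$ and every $\theta$. The bound is multiplicative, so it remains informative when manipulation is exponentially rare. Theorem 5 gives the exact exponential speed of convergence for IRV. Proposition 1 proves the three conjectures of [2] on the critical regime of Plurality.

### 1.3 Related Work

The closest works all keep $m$ fixed. Durand [3] extends [2] to the other standard ordinal rules. De Panafieu, Durand and Perarnau [1] compute the limit CM rate of IRV at $\theta=0$. Karabekyan and Karpov [7] show that, at $\theta=0$ and for each fixed $m\geq3$, some Condorcet rules are strictly less manipulable than IRV. Theorem 4 limits the relative gain that any such rule can achieve for large $m$.

Condorcet winners among many candidates have been studied at $\theta=0$ by May [8], Sauermann [10] and Pittel [9]. From that literature we borrow the device of conditioning on the position of one candidate. Our fractional-moment bound follows Gallager's method in coding theory [5].

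### 1.4 Limitations

Theorem 4 covers majoritarian rules only. Some restriction is necessary, since a constant rule is never manipulable. Its constants are not optimized and give no useful bound for small $m$. For even $n$, we prove only an additive version. For TR, we locate the transition but do not compute its shape.

### 1.5 Roadmap

Section 2 sets up the model, and Section 3 studies the strongest rival of the reference winner. Sections 4–6 treat the three rules. Section 7 concerns convergence speed, and Section 8 lists open questions.

## 2 Definitions and Notations

### 2.1 Voting Rules and Coalitional Manipulability

A profile consists of $n$ rankings of the candidates $1,\dots,m$, with $m\ge3$. *Plurality* elects the candidate with the most first places. *TR* elects the pairwise winner between the two candidates with the most first places. *IRV* repeatedly eliminates a candidate with the fewest first places among those remaining. Ties are broken arbitrarily.

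A rule $f$ is *CM* in a profile $P$ if there is a profile $Q$ with $f(Q)\ne f(P)$ such that every voter whose ballot differs prefers $f(Q)$ to $f(P)$. We call $f$ *majoritarian* if any strict majority of voters, knowing the other ballots, can elect any candidate. This is the informed majority coalition criterion of [4]. Our three rules and all Condorcet-consistent rules satisfy it.

A *weak Condorcet winner* is a candidate whom no other beats by a strict majority. A candidate $c$ is a *Super Condorcet Winner* (SCW) if, for every set $K\ni c$ with $|K|\ge2$, more than $n/|K|$ voters rank $c$ first within $K$.

**Lemma 1** ([2, 4]). *If there is an SCW, IRV is not CM. If there is no weak Condorcet winner, every majoritarian rule is CM.*

*Proof.* An SCW $c$ always scores above average, so IRV elects it. Manipulators for $d$ cannot lower the score of $c$ while $d$ remains, so $d$ cannot outlast $c$. For the second claim, some majority prefers another candidate to the winner, and it can elect that candidate. ∎

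### 2.2 Perturbed Culture

Independently, each voter is *loyal* with probability $\theta\in[0,1]$ and then votes $1\succ\dots\succ m$. Otherwise the voter is *noisy* and votes uniformly at random. We write $\rho(f)=\rho(f,m,n,\theta)$ for the probability that $f$ is CM. Let $N$ be the number of loyal voters, and let $k=n-N$.

Generate each noisy ballot from independent uniform utilities in $[0,1]$, and let $U_v$ be the utility of candidate $1$ for the noisy voter $v$. For a *rival* $j\ge2$, let $X_{vj}$ indicate that $v$ prefers $1$ to $j$. Given $U=(U_v)$, the $X_{vj}$ are independent Bernoulli variables with means $U_v$. Set
$$\Delta_j=\sum_{v=1}^k(1-2X_{vj}),\qquad M=\max_{j\ge2}\Delta_j,\qquad \Delta=\Delta_2.$$
Candidate $1$ is the Condorcet winner if and only if $M<N$.

We write "whp" for "with probability tending to $1$", and $O_P,o_P$ for orders in probability. Limit statements may be checked along subsequences. We may thus assume that $m$ is constant or tends to infinity, and that $\sqrt n\,\theta$ is bounded or tends to infinity. The letters $C$ and $\kappa$ denote positive absolute constants that may change from line to line. The absolute constants $k_0$ and $m_0$ are taken sufficiently large.

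### 2.3 Exponential Tilting

For $s\ge0$, let $H_s(u)=(1-u)e^s+ue^{-s}$ and $Z_s=\sum_v\log H_s(U_v)$, so that $\mathbb E[e^{s\Delta}\mid U]=e^{Z_s}$. Given $U$, let $\mathbb Q_s$ be the law with density $e^{s\Delta-Z_s}$. Under $\mathbb Q_s$, the $X_{v2}$ are independent with means $q_v=U_ve^{-s}/H_s(U_v)\le U_v$. Hence $\Delta$ has mean $\partial_sZ_s=\sum_v(1-2q_v)$ and variance $\partial_s^2Z_s\le k$. For all $y\le y'$,
$$\mathbb P(y\le\Delta\le y'\mid U)\ \ge\ e^{Z_s-sy'}\,\mathbb Q_s(y\le\Delta\le y'),\tag{1}$$
and likewise with strict inequalities in the events.

With the even function $\ell(s)=\log(\sinh s/s)$, direct integration gives
$$\int_0^1H_s(u)^\beta\,du=e^{\ell((1+\beta)s)-\ell(s)}\qquad(\beta\in\mathbb R).\tag{2}$$
So $\log H_s(U_v)$ has mean $s\ell'(s)=\varphi(s)$ and variance $s\varphi'(s)-\varphi(s)=1-s^2/\sinh^2s$.

We have $\varphi''>0$, and $\varphi'$ increases from $0$ to $1$. The ratio $\varphi(s)/s^2=\sum_{j\ge1}2/(s^2+\pi^2j^2)$ decreases from $1/3$. Let $\varphi^*(x)=\sup_{s\ge0}(sx-\varphi(s))$. Since $\varphi(1)>0.313$ and $\varphi'(1)>0.58$,
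$$\varphi(s)\ge0.313\min(s,s^2),\qquad \varphi^*(x)\le0.8x^2\quad(0\le x\le0.58).\tag{3}$$

Finally, let $\psi(\gamma)=\inf_{s>0}(\gamma+\varphi(s))/s$. For $\gamma<1$, the optimal $s=s(\gamma)$ solves $1-s^2/\sinh^2s=\gamma$. Then $\psi(\gamma)=\varphi'(s(\gamma))$ and $\varphi^*(\psi(\gamma))=\gamma$. For $\gamma\ge1$, we have $\psi(\gamma)=1$ and we set $s(\gamma)=\infty$. As $\gamma\to0$, $\psi(\gamma)=2\sqrt{\gamma/3}\,(1+O(\gamma))$.

## 3 The Strongest Rival

### 3.1 Location and Fluctuations

**Lemma 2.** *Let $k\to\infty$ be deterministic, and put $\gamma=(\log m)/k$. Then $M=k\psi(\gamma)+O_P(\sqrt k)$. If $m\to\infty$ and $s(\gamma)\to s_\infty\in[0,\infty]$, then $(M-k\psi(\gamma))/\sqrt k$ converges in law to a centered normal variable of variance $s_\infty^{-2}-\sinh^{-2}s_\infty$. This variance is read as $1/3$ at $0$ and as $0$ at $\infty$.*

*Proof.* For constant $m$, both $M$ and $k\psi(\gamma)$ are $O_P(\sqrt k)$. Assume $m\to\infty$. Write $s=s(\gamma)$ and $\xi=\psi(\gamma)$, and fix $\varepsilon>0$. Note that $s\sqrt k\to\infty$.

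If $s<\infty$, set $y=(\log m+Z_s)/s=k\xi+(Z_s-k\varphi(s))/s$. By the central limit theorem for bounded summands, $(y-k\xi)/\sqrt k$ has the stated limit. If $s=\infty$, set $y=k=k\xi$. It suffices to show that $M=y+o_P(\sqrt k)$.

For $s=\infty$, clearly $M\le y$. For $s<\infty$, Markov's inequality gives
$$\mathbb P(M\ge y+\varepsilon\sqrt k\mid U)\le m\,e^{Z_s-sy-\varepsilon s\sqrt k}=e^{-\varepsilon s\sqrt k}\to0.$$

For the lower bound, the $\Delta_j$ are independent given $U$. It is therefore enough to show that $m\,\mathbb P(\Delta\ge y-4\varepsilon\sqrt k\mid U)\to\infty$ in probability.

Suppose $s_\infty<\infty$. Under $\mathbb Q_s$, the variable $\Delta$ has mean $k\xi+O_P(\sqrt k)=y+O_P(\sqrt k)$ and variance $(\varphi''(s_\infty)+o_P(1))k$. By the Berry–Esseen theorem, $\eta=\mathbb Q_s(y-2\varepsilon\sqrt k\le\Delta\le y-\varepsilon\sqrt k)$ satisfies $1/\eta=O_P(1)$. By (1), the quantity of interest is at least $\eta\,e^{\varepsilon s\sqrt k}\to\infty$.

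Suppose $s_\infty=\infty$, so that $\xi\to1$ and $y=k\xi+o_P(\sqrt k)$. Put $\xi'=\xi-2\varepsilon/\sqrt k$, and define $s'\to\infty$ by $\varphi'(s')=\xi'$. Convexity gives
$$\gamma\ge\varphi^*(\xi)\ge s'\xi'-\varphi(s')+2\varepsilon s'/\sqrt k.$$
For the tilt $s'$, the variables $1-2q_v\in[-1,1]$ have mean $\xi'\to1$. So the $\mathbb Q_{s'}$-mean of $\Delta$ is $k\xi'+o_P(\sqrt k)$, and its $\mathbb Q_{s'}$-variance is $o_P(k)$. Also $Z_{s'}=k\varphi(s')+O_P(\sqrt k)$. Applying (1) to the window $|\Delta-k\xi'|\le\varepsilon\sqrt k$ gives the lower bound $\exp((\varepsilon-o_P(1))s'\sqrt k)\to\infty$. ∎

We now let $N$ be random. For parameters $b\ge0$ and $2b+1\le a\le5$, possibly depending on $n$, define
$$T_{a,b}=M-aN+bn,\qquad \sigma_{a,b}^2=\vartheta(1-\vartheta)+\frac{\alpha}{(as+\varphi(s))^2},$$
where $\vartheta=\vartheta_{a,b}$ and $s=s(\alpha/(1-\vartheta))$. The last fraction is $0$ if $s=\infty$.

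**Lemma 3.** *Let $n\to\infty$ and $z=\sqrt n(\theta-\vartheta_{a,b})$. If $z\to\pm\infty$, then $T_{a,b}/\sqrt n\to\mp\infty$ in probability. If $m\to\infty$, then for any random $e_n=o_P(\sqrt n)$,*
$$\mathbb P(T_{a,b}>e_n)=\Phi(-z/\sigma_{a,b})+o(1).$$

*Proof.* Let
$$h(\theta)=(1-\theta)\,\psi\Big(\frac{\alpha}{1-\theta}\Big)-a\theta+b=\inf_{s>0}\frac{\alpha+(1-\theta)\varphi(s)}s-a\theta+b.$$
Its unique zero is $\vartheta$, and $\vartheta\le\frac{1+b}{1+a}\le\frac12$. Its derivative is $-a-\varphi(s)/s\in[-6,-1]$, with $s=s(\alpha/(1-\theta))$. The term $\varphi(s)/s$ is continuous in $(\alpha,\theta)\in[0,\infty]\times[0,1)$.

If $\theta\ge3/4$, then $T_{a,b}\le(1+b)(n-2N)\le-n/4$ whp. Otherwise $k\to\infty$ in probability, and Lemma 2, applied given $N$, yields $T_{a,b}=nh(N/n)+O_P(\sqrt n)$. This proves the first claim.

If $m\to\infty$ and $z$ is bounded, the same lemma shows that $T_{a,b}/\sqrt n$ is asymptotically distributed as
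$$-\Big(a+\frac{\varphi(s)}s\Big)\Big(z+\sqrt{\vartheta(1-\vartheta)}\,G\Big)+\frac{\sqrt\alpha}s\,G'.$$
Here $G,G'$ are independent standard normal variables, and the last term is $0$ if $s=\infty$. The quantity $\sigma_{a,b}$ is bounded above and away from $0$, because $\alpha/s^2\to1/3$ when $\vartheta\to0$. The second claim follows. ∎

### 3.2 Lower-Tail Estimates

For Lemmas 4–6, we condition on $N$ and assume $n\ge3$ and $N<k$. Write
$$x=N/k,\qquad t=N/\sqrt k,\qquad R_y=\mathbb P(\Delta>y\mid U),\qquad \omega=\mathbb P(M\ge N).$$

**Lemma 4.** *Let $k>16$, $y\le k/2$ and $s_i=i/\sqrt k$. Let $I$ be the least integer $i\ge0$ for which the $\mathbb Q_{s_i}$-mean of $\Delta$ is at least $y+2\sqrt k$. On $\{I=i\}$,*
$$R_y\ge\tfrac34\exp(Z_{s_i}-s_iy-5i),$$
*and if $i\ge1$ that mean is at most $y+3\sqrt k$. Consequently, for $0<\beta\le2$,*
$$\mathbb E R_y^{-\beta}\le C\sum_{i\ge0}\exp\Big(\beta\big[5i+s_iy-(1-\tfrac\beta2)k\varphi(s_i)\big]\Big).\tag{4}$$

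*Proof.* The tilted mean tends to $k$ as $s\to\infty$, and it increases by at most $\sqrt k$ at each step. For $i=0$, use Chebyshev's inequality. For $i\ge1$, Chebyshev's inequality gives $\mathbb Q_{s_i}(y<\Delta<y+5\sqrt k)\ge3/4$, and we apply (1). To obtain (4), use (2) with exponent $-\beta$, together with
$$\ell(s)-\ell(\lambda s)=\int_\lambda^1\varphi(us)\frac{du}u\ge\frac{1-\lambda^2}2\varphi(s),\qquad\lambda=|1-\beta|.\qquad∎$$

Call the election *crowded* if at least one of the following holds:

- $k<k_0$;
- $x\le1/2$ and $\log m\ge0.82\,t^2$;
- $\log m\ge12\,t^2$.

**Lemma 5.** *We have $\mathbb ER_{-N}^{-5/4}\le C$. In a crowded election, $\mathbb P(M\le N)\le Cm^{-\kappa}$.*

*Proof.* For $k\ge k_0$, the first claim follows from (4), since $k\varphi(s_i)\ge0.3\min(i^2,i\sqrt k)$.

For $k<k_0$, let $g=\lfloor(k-N)/2\rfloor+1$. The assumptions $n\ge3$ and $N<k$ give $g\le3k/4$. Now $R_{-N}$ is at least the product of the $g$ largest numbers $1-U_v$, hence at least $\prod_v(1-U_v)^{3/4}$. Thus $\mathbb ER_{-N}^{-5/4}\le16^k$.

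For the second claim, and $0<\beta\le1$,
$$\mathbb P(M\le N)=\mathbb E(1-R_N)^{m-1}\le(m-1)^{-\beta}\,\mathbb ER_N^{-\beta}.$$
If $k\ge k_0$ and $x\le1/2$, take $\beta=1/100$. By (3), $sx-0.99\varphi(s)\le0.81x^2$ for all $s$. The remaining term $-0.005k\varphi(s_i)$ makes the series (4) uniformly convergent. So $\mathbb ER_N^{-\beta}\le Ce^{0.81\beta t^2}\le Cm^{81\beta/82}$, which suffices.

In the other cases, either $k<k_0$ or $k<4t^2\le(\log m)/3$. Take $\beta=1/2$ and use $R_N\ge\prod_v(1-U_v)$ to get the bound $2^k(m-1)^{-1/2}\le Cm^{-1/4}$. ∎

### 3.3 Rivals Are Rarely Condorcet Winners

**Lemma 6.** *For $m\ge m_0$, the probability that some rival is a weak Condorcet winner is at most $m^{-\kappa}\omega$.*

*Proof.* Suppose $j$ is a weak Condorcet winner. Among the noisy voters, it has margin at least $-N$ over everyone, and at least $N$ over each of $1,\dots,j-1$. By symmetry of the noisy ballots, this has probability at most
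$$\min\big\{\mathbb P(M\le N),\ \mathbb E(1-R)^{j-1}\big\},\qquad R=R_{-N}.$$
In a crowded election, Lemma 5 bounds this by $C\min(m^{-\kappa},j^{-5/4})$ and also gives $\omega\ge1/2$. Summing over $j$ settles this case.

Otherwise $t^2>(\log m)/12$, so $t$ is large. Put $\omega_1=\mathbb P(\Delta\ge N)=\mathbb E(1-R)$. The sum over $j$ is at most $\omega_1+\mathbb E[(1-R)^2/R]$.

Each noisy voter contributes to $(\Delta_2+\Delta_3)/2$ a uniform element of $\{-1,0,1\}$, whose moment generating function is at most $e^{\lambda^2/3}$. Hence
$$\mathbb E(1-R)^2=\mathbb P(\Delta_2\ge N,\ \Delta_3\ge N)\le e^{-3t^2/4}.\tag{5}$$

Apply Lemma 4 with $y=-N$. On $\{I=0\}$, we have $R\ge3/4$. On $\{I=i\}$ with $i\ge1$, we have $1/R\le\frac43e^{(5-t)i}e^{-Z_{s_i}}$, and the event
$$A_i=\Big\{\sum_v(2q_v-1)\ge N-3\sqrt k\Big\}$$
holds, where $q_v$ is computed at $s_i$.

The map $U_v\mapsto q_v$ is a bijection of $[0,1]$ with derivative $H_{s_i}(U_v)^{-2}$, and $q_v\le U_v$. Therefore $\mathbb E[e^{-2Z_{s_i}}\mathbf 1_{A_i}]$ and $\mathbb P(A_i)$ are both at most
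$$\mathbb P\Big(\sum_v(2U_v-1)\ge N-3\sqrt k\Big)\le e^{-3(t-3)^2/2}.$$
By Cauchy–Schwarz, so is $\mathbb E[e^{-Z_{s_i}}\mathbf 1_{A_i}]$. Summing over $i$ and using (5), we obtain $\mathbb E[(1-R)^2/R]\le Ce^{-3t^2/4}$.

Next we bound $\omega_1$ from below. The entropy bound for binomial coefficients, with binary entropy at least $4p(1-p)$, gives $\mathbb P(\Delta=y)\ge(2k)^{-1/2}2^{-y^2/k}$ at every possible value $y$. If $N+4\sqrt k\le k$, sum this over $[N,N+4\sqrt k]$. Otherwise use $\omega_1\ge2^{-k}$. In both cases,
$$\omega_1\ge2^{-(t+4)^2-1}\ge\kappa e^{-0.7t^2}.$$
Thus $e^{-3t^2/4}\le Cm^{-1/240}\omega_1$, and the probability in the statement is at most $2\omega_1$. Finally, Bonferroni's inequality for $J=\lfloor m^{1/300}\rfloor$ rivals, together with (5), gives $\omega\ge J\omega_1/2$. ∎

We return to the unconditioned model.

**Corollary 1.** *Let $m,n\to\infty$, with $\theta$ arbitrary. Whp, $M\ne N$, and if $M>N$ then every majoritarian rule is CM. If $\sqrt n\,\theta$ is bounded, then $M>N$ whp.*

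*Proof.* The event $M>N$ forces $N<k$, so Lemmas 1 and 6 apply. The other assertions follow from Lemma 3 with $(a,b)=(1,0)$, since $\sqrt n\,\vartheta_{1,0}\to\infty$. ∎

## 4 Plurality

Let $F_d$ count the noisy voters who rank $d$ first. For distinct rivals $c,d$, let $F_{d,c}$ count those among them who prefer $1$ to $c$. Then
$$\max_d\Big|F_d-\frac km\Big|+\max_{c,d}\Big|F_{d,c}-\frac k{2m}\Big|=O_P(\sqrt n),\quad\text{and this is }o_P(\sqrt n)\text{ if }m\to\infty.\tag{6}$$
Indeed, the fourth central moments of the $F_d$ sum to $O(n^2/m+n)$. For $m\le n$, the sixth central moments of the $F_{d,c}$ sum to $O(n^3/m+nm)$. For $m>n$, use $F_{d,c}\le F_d$.

Take $(a,b)=(3-\frac2m,1-\frac2m)$, and suppose first that $\sqrt n\,\theta\to\infty$. By (6), candidate $1$ wins whp, with score $A=N+F_1$. The largest coalition preferring a rival to $1$ has size $W=(k+M)/2$. Plurality is CM if $W>A$, and it is not CM if $W<A$. Since
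$$2(W-A)=T_{a,b}-2(F_1-k/m),$$
Lemma 3 and (6) determine the limit of the CM rate.

If $\sqrt n\,\theta$ is bounded, we are below the threshold, because $\vartheta_{a,b}\ge b/a\ge1/7$. For $m\to\infty$, Corollary 1 gives $\rho\to1$. For constant $m$, the winner has about $n/m$ first places, while about $n/2$ voters prefer any given other candidate. So $\rho\to1$ again. We have proved the following.

**Theorem 1.** *Let $(a,b)=(3-\frac2m,1-\frac2m)$. Plurality has a sharp transition at $\vartheta_{a,b}$. As $m,n\to\infty$, uniformly in $\theta$,*
$$\rho(\mathrm{Plu})=\Phi\big(\sqrt n(\vartheta_{a,b}-\theta)/\sigma_{a,b}\big)+o(1).$$

The same manipulation criterion handles the critical regime for fixed $m$.

**Proposition 1.** *For fixed $m\ge3$ and $\theta=\frac{m-2}{3m-2}$, we have $\rho(\mathrm{Plu})\to1-\mathbb E\big[\Phi(\sqrt5\,G)^{m-1}\big]$, where $G$ is standard normal. This limit lies in $(0,1)$ and increases strictly with $m$.*

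*Proof.* For one voter and each rival $j$, consider $\mathbf 1\{j\succ1\}-\mathbf 1\{1\text{ is first}\}$. At this value of $\theta$, both events have probability $(1-\theta)/2$. These variables are therefore centered, with variance $1-\theta$ and covariance $(\frac13+\frac12)(1-\theta)$. Their normalized sums over the voters converge to $\sqrt{5/6}\,G+\sqrt{1/6}\,G_j$, with independent standard normal variables. The CM rate converges to the probability that one of these is positive. ∎

## 5 Two-Round System

Take $(a,b)=(5-\frac3m,1-\frac3m)$ and $T=T_{a,b}$. Keep $A$ and $W$ as in Section 4, and note that
$$W+\frac k{2m}-2\Big(N+\frac km\Big)=\frac T2.\tag{7}$$

*Supercritical regime.* Suppose $\sqrt n\,(\theta-\max(\vartheta_{a,b},\vartheta_{1,0}))\to\infty$. Whp, candidate $1$ is both the plurality leader and the Condorcet winner, so it wins. A manipulation for $c$ must keep $1$ out of the runoff. Hence $c$ and some other rival $d$ each need at least $A$ first places, which requires $W+F_{d,c}\ge2A$. By (6), (7) and Lemma 3, whp this fails for every pair $c,d$.

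*Subcritical regime.* Suppose instead that the same quantity tends to $-\infty$.

First let $\sqrt n\,\theta$ be bounded. If $m\to\infty$, use Corollary 1. If $m$ is constant, then $m\ge4$, since the threshold for $m=3$ is $O(n^{-1/2})$. We use the manipulation of [1]. Choose two losers $c,d$. Among the voters preferring $c$ to the winner, let $70\%$ rank $c$ first and $30\%$ rank $d$ first. The limiting first-round shares of $c$ and $d$ are $0.35$ and $0.15+\frac1{2m}$, and both exceed $1/m$. Then $c$ wins the runoff with share $0.35+\frac16>\frac12$.

Now let $\sqrt n\,\theta\to\infty$. By Corollary 1, we need only treat the event $M<N$, on which $1$ wins whp. For constant $m$, this event holds whp anyway. If the threshold is $\vartheta_{1,0}$, this event has vanishing probability by Lemma 3. Otherwise $T/\sqrt n\to\infty$ in probability.

Let $d=m$, and let $c$ be the first maximizer of $\Delta_j$ over $2\le j\le m-1$. The coalition for $c$ has size $W_c=(k+\Delta_c)/2=W-O_P(\sqrt n)$. This is clear for constant $m$, and $\Delta_c=M$ whp by exchangeability if $m\to\infty$. Ask
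$$D=\max(0,A+1-F_{d,c})=N+\frac k{2m}+O_P(\sqrt n)$$
members to rank $d$ first, and the others to rank $c$ first. By (7), $W_c-D>A$ whp, so $c$ and $d$ reach the runoff.

Let $Y$ count the noisy voters with $1\succ c\succ d$. We claim that $Y\ge(k-W_c)/3-O_P(\sqrt n)$. Fix $j$, and condition on the set $B$ of noisy voters preferring $1$ to $j$. The $U_v$ remain independent, with density $2u$ for $v\in B$. Given $U$ as well, the number of voters with $1\succ j\succ d$ is a sum of independent Bernoulli variables with means $U_v/2$, for $v\in B$. It is independent of the event $\{c=j\}$, whose probability is nondecreasing in $U$. Harris's inequality [6] says that nondecreasing functions of independent variables are nonnegatively correlated. So, given $B$ and $c=j$, the variable $Y$ stochastically dominates $\mathrm{Bin}(|B|,1/3)$. This proves the claim.

In the runoff, $c$ receives at least $N+W_c-D+Y$ votes. This exceeds $n/2$ by at least
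$$\frac23W_c-\frac k6-\frac k{2m}-\frac N2-O_P(\sqrt n).$$
Up to $O_P(\sqrt n)$, we have both $W_c\ge k/2$ and, by (7), $W_c\ge2N+\frac{3k}{2m}$. Averaging these two bounds shows that the excess is at least $N/6-O_P(\sqrt n)$, which is positive whp. This completes the proof of the next theorem.

**Theorem 2.** *The Two-Round System has a sharp transition at $\max\big(\vartheta_{5-3/m,\,1-3/m},\ \vartheta_{1,0}\big)$.*

## 6 Instant-Runoff Voting

### 6.1 Pairwise Contests Are the Main Obstruction

Call a set of $r$ rivals *violating* if at most $n/(r+1)$ voters prefer $1$ to all of them. Candidate $1$ is an SCW exactly when no set is violating. The key fact is that the sets with $r\ge2$, although far more numerous, contribute negligibly.

**Lemma 7.** *For $m\ge m_0$ and $n\ge3$, conditionally on any value of $N$,*
$$\mathbb P(1\text{ is the Condorcet winner but not an SCW})\le m^{-\kappa}\,\mathbb P(M\ge N).$$

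*Proof.* If $N>n/3$, no set with $r\ge2$ is violating. So we may assume $x\le1/2$, with the notation of Section 3.2. Lemma 5 settles the crowded case. We are left with
$$k\ge k_0,\qquad \gamma:=\frac{\log m}k<0.82x^2,$$
and in particular $t$ is large. Let $V_r$ be the event that some set of $r$ rivals is violating. We will show that $\sum_{r\ge2}\mathbb P(V_r)\le m^{-\kappa}\omega$.

**Step 1: a fractional-moment bound.** Define
$$H_{r,s}(u)=\big((1-u^r)e^s+u^re^{-rs}\big)^{1/r},\qquad G_r(\beta,s)=\beta(\gamma-sx)+\log\int_0^1H_{r,s}^\beta,$$
so that $H_{1,s}=H_s$. Let $S$ be the number of noisy voters preferring $1$ to a given set of $r$ rivals. That set is violating exactly when $k-(r+1)S\ge rN$. Markov's inequality and a union bound give
$$\mathbb P(V_r\mid U)\le\min\Big\{1,\ \Big(me^{-sN}\prod_vH_{r,s}(U_v)\Big)^r\Big\}.$$
Since $\min(1,w^r)\le w^\beta$ for $0\le\beta\le r$,
$$\mathbb P(V_r)\le e^{kG_r(\beta,s)}\qquad(0\le\beta\le r,\ s\ge0).\tag{8}$$

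**Step 2: a bound on the mean.** Let $\varphi_r(s)=\int_0^1\log H_{r,s}$. This function is convex, and $\varphi_r(0)=\varphi_r'(0)=0$.

Put $p=u^r$, $y=\log\frac p{1-p}$ and $g(y)=e^y/(1+e^y)^2=p(1-p)$. Then $du=g(y)w(y)\,dy$, where $w=p^{1/r-1}/r$ is nonincreasing in $y$. With $\lambda=(r+1)s$, Cauchy–Schwarz and the monotonicity of $w$ give
$$\frac r{(r+1)^2}\varphi_r''(s)=\int g(y-\lambda)g(y)w(y)\,dy\le\int g^2w=\frac r{(r+1)(2r+1)}.$$
Thus $\varphi_r''\le\frac{r+1}{2r+1}$, and
$$0\le\varphi_r(s)\le0.3s^2\qquad(r\ge2).\tag{9}$$

**Step 3: a bound summable in $r$.** The variable $Y=s/r-\log H_{r,s}(U_v)$ lies in $[0,2s]$ and has mean at most $s/r$. So $\mathbb EY^2\le2s^2/r$. The inequality $e^{-w}\le1-w+w^2/2$ for $w\geq0$ now yields
$$\log\int H_{r,s}^\beta\le\beta\varphi_r(s)+\beta^2s^2/r.$$
Take $\beta=r/1000$ and $s=5x/3$. By (9),
$$G_r\le\beta x^2\Big(0.82-\frac53+0.301\cdot\frac{25}9\Big)\le-\frac{\beta x^2}{100}.$$
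Hence
$$\mathbb P(V_r)\le e^{-10^{-5}rt^2}\qquad(r\ge2).\tag{10}$$

**Step 4: comparison with $r=1$.** Let $r\ge2$, $\beta\in[0,1]$ and $s\in(0,1]$. The function $H_{r,s}$ is concave in $u$, while $H_s$ is affine, and both are decreasing. They agree at $u=1$, and $H_s(0)>H_{r,s}(0)$.

So there is a point $u_0$ where they take a common value $h_0\ge e^{-1}$, with $H_s\ge H_{r,s}\ge h_0$ to its left and $H_s\le H_{r,s}\le h_0$ to its right. On both sides, the mean value theorem gives
$$H_s^\beta-H_{r,s}^\beta\ge\beta h_0^\beta(\log H_s-\log H_{r,s}).$$
Integrate, and use (3), (9) and $\int H_s^\beta\le e$. This yields
$$G_r(\beta,s)\le G_1(\beta,s)-\kappa\beta s^2.\tag{11}$$

**Step 5: choice of parameters.** If $G_1$ takes a negative value on $[0,1]^2$, let $(\beta,s)$ be a minimizer there. Otherwise take $\beta=0$, and define $s\in(0,1)$ by $\varphi'(s)=x$. Write $\langle\cdot\rangle$ for the mean under the density proportional to $H_s^\beta$ on $[0,1]$, and set
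$$\Lambda=-kG_1(\beta,s)\ge0,\qquad \delta=\partial_\beta G_1=\gamma-sx+\langle\log H_s\rangle.$$

Both $H_s$ and $\partial_s\log H_s$ decrease in $u$, so $\langle\partial_s\log H_s\rangle\ge\varphi'(s)$. Also $\partial_sG_1=\beta(\langle\partial_s\log H_s\rangle-x)$, and $\varphi'(1)>x$. A negative minimum therefore has $\beta>0$ and $0<s<1$. In all cases, the first-order conditions give
$$\langle\partial_s\log H_s\rangle=x,\qquad \min(0,\delta)=\beta\delta.\tag{12}$$
Indeed, $\delta\ge0$ if $\beta=0$, $\delta=0$ if $0<\beta<1$, and $\delta\le0$ if $\beta=1$.

We have $0.3s\le\varphi'(s)\le x$. We also have $x\le Cs$, because $\langle\partial_s\log H_s\rangle$ is smooth on $[0,1]^2$ and vanishes at $s=0$. As $\int H_s^\beta\ge1$, it follows that $\Lambda\le\beta ksx\le C\beta ks^2$.

Hence (8) and (11) give $\mathbb P(V_r)\le e^{-(1+\kappa)\Lambda}$. Taking a weighted geometric mean with (10), we obtain
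$$\mathbb P(V_r)\le e^{-\Lambda-\kappa rt^2}\qquad(r\ge2).\tag{13}$$

**Step 6: a matching lower bound on $\omega$.** Draw the $U_v$ independently from the density proportional to $H_s^\beta$, and then draw the $X_{v2}$ from $\mathbb Q_s$. By (12), $\Delta$ is now a sum of $k$ independent signs of mean $x\le1/2$. By the Berry–Esseen theorem, it lies in $[N,N+2\sqrt k]$ with probability at least $2/5$.

Consequently, with probability at least $1/5$ over $U$, this window has $\mathbb Q_s$-probability at least $1/5$. By Chebyshev's inequality, $|Z_s-k\langle\log H_s\rangle|\le3s\sqrt k$ with probability at least $8/9$. Both properties hold on a set $\mathcal A$ of vectors $U$ of tilted probability at least $4/45$.

On $\mathcal A$, inequality (1) shows that $p(U)=\mathbb P(\Delta\ge N\mid U)$ satisfies
$$m\,p(U)\ge\tfrac15e^{k\delta-5s\sqrt k}.$$
On the same set, the density of the original law of $U$ with respect to the tilted law is
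$$\Big(\int H_s^\beta\Big)^ke^{-\beta Z_s}\ge e^{-\Lambda-\beta k\delta-3s\sqrt k}.$$
Using the second identity in (12), we conclude that
$$\omega=\mathbb E\big[1-(1-p(U))^{m-1}\big]\ge\kappa\,\mathbb E\min(1,mp(U))\ge\kappa e^{-\Lambda-8s\sqrt k}\ge\kappa e^{-\Lambda-Ct}.$$
Together with (13), this gives $\sum_{r\ge2}\mathbb P(V_r)\le C\omega\,e^{Ct-\kappa t^2}$. Since $t^2>\log m$, the lemma follows. ∎

### 6.2 The Phase Transition

Let $m,n\to\infty$. Lemmas 1 and 7 give $\rho(\mathrm{IRV})\le\mathbb P(M\ge N)+o(1)$. Corollary 1 gives $\rho(f)\ge\mathbb P(M\ge N)-o(1)$ for every majoritarian $f$, including IRV. Lemma 3 evaluates this probability.

For constant $m$, we have $\vartheta_{1,0}=O(n^{-1/2})$, so only the supercritical assertion has content. Each of the finitely many SCW inequalities then holds with slack at least $N/2-O_P(\sqrt n)$, which is positive whp. We obtain the following.

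**Theorem 3.** *IRV has a sharp transition at*
$$\theta_c=\vartheta_{1,0}=\inf_{s>0}\frac{(\log m)/n+s\coth s-1}{s+s\coth s-1}.$$
*As $m,n\to\infty$, uniformly in $\theta$,*
$$\rho(\mathrm{IRV})=\Phi\big(\sqrt n(\theta_c-\theta)/\sigma_{1,0}\big)+o(1),$$
*and $\rho(\mathrm{IRV})\le\rho(f)+o(1)$ uniformly over majoritarian rules $f$.*

The threshold solves $\theta_c=(1-\theta_c)\,\psi(\alpha/(1-\theta_c))$. As $\alpha\to0$, this gives $\theta_c=2\sqrt{\alpha/3}+O(\alpha)$ and $\sigma_{1,0}^2\to1/3$, which yields the formula of Section 1.2. For $\alpha\ge1/2$, it gives $\theta_c=1/2$ and $\sigma_{1,0}^2=1/4$. In particular, **the critical concentration of IRV tends to $0$ if and only if $\log m=o(n)$.**

### 6.3 Optimality

Let $n$ be odd and $m\ge m_0$, and condition on $N$. If $n=1$ or $N>k$, there is an SCW and IRV is not CM.

Otherwise $n\ge3$ and $N<k$, and parity excludes $M=N$. By Lemmas 1 and 7, IRV is CM with probability at most $(1+m^{-\kappa})\omega$. By Lemmas 1 and 6, any majoritarian rule is CM with probability at least $(1-m^{-\kappa})\omega$. Averaging over $N$ and decreasing $\kappa$ proves the following.

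**Theorem 4.** *There are absolute constants $\kappa>0$ and $m_0$ such that, for all $m\ge m_0$, all odd $n$, all $\theta\in[0,1]$ and every majoritarian rule $f$,*
$$\rho(\mathrm{IRV},m,n,\theta)\le(1+m^{-\kappa})\,\rho(f,m,n,\theta).$$

The competing rule may depend on $\theta$ and on the reference ranking.

## 7 Convergence Speed

The argument of [2] gives a bound of the form $2\,m!\,e^{-2\varepsilon^2n}$, with $\varepsilon$ depending on $m$ and $\theta$. For IRV, we can replace it by a bound with a linear prefactor and the exact exponent.

**Theorem 5.** *For all $m,n\ge3$ and all $\theta$,*
$$\rho(\mathrm{IRV})\le Cm(1-\theta^2)^{n/2}.$$
*If $\theta\in(0,1)$ is fixed and $\log m=o(n)$, every majoritarian rule satisfies $\rho(f)\ge(1-\theta^2)^{n/2}e^{-o(n)}$. In particular, $\frac1n\log\rho(\mathrm{IRV})\to\frac12\log(1-\theta^2)$.*

*Proof.* By Chernoff's bound, a given rival beats or ties $1$ with probability at most $(1-\theta^2)^{n/2}$. For $m\ge m_0$, Lemma 7 then bounds the probability that $1$ is not an SCW by $2m(1-\theta^2)^{n/2}$. That probability is nondecreasing in $m$, which covers $m<m_0$.

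For the lower bound, exactly $\lfloor n/2\rfloor+1$ voters prefer $3$ to $1$ with probability $(1-\theta^2)^{n/2}e^{-O(\log n)}$. Condition on this set of voters; the ballots remain independent. Consider the comparisons $2\succ3$ and $1\succ j$ for $j\notin\{1,3\}$. Each holds with probability $\frac13$ for a voter in the set, and with probability $\frac23+\frac{2\theta}{3(1+\theta)}$ for a voter outside it.

The average of these two probabilities exceeds $1/2$. By Hoeffding's inequality and $\log m=o(n)$, whp all these comparisons are won by strict majorities. Every candidate is then beaten, and Lemma 1 applies. ∎

The exponential rate is asymptotic to $\theta^2/2$ as $\theta\to0$. For IRV, the critical exponent of the convergence speed, which [2] investigates numerically, is therefore exactly $2$.

## 8 Future Work

The best exponent $\kappa$ in Theorem 4 is unknown. It is also open whether some anonymous and neutral rule that is not majoritarian has a lower threshold than IRV when $m$ grows. Finally, the rules studied in [3] should have analogous thresholds depending on $(\log m)/n$. Finding them would show whether their ranking by manipulability persists with many candidates.
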